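\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Elliptic Weingarten tori in $S^3$ and the Lawson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Brendle's solution of the Lawson conjecture to elliptic Weingarten relations which need not be convex. An embedded or Alexandrov immersed torus in $S^3$ satisfying such a relation is shown to be rotationally symmetric if $\arctan \lambda_1 + \arctan \lambda_2$ is a nonnegative, nonincreasing function of $\lambda_1-\lambda_2$. For convex relations, we remove the upper bound on the second derivative from Brendle's theorem on Weingarten tori. An example shows that, for Alexandrov immersions, some structure condition is necessary.
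\end{abstract}
\maketitle

\section{Introduction}

In 1970, Lawson \cite{Lawson3} asked whether every embedded minimal torus in $S^3$ is congruent to the Clifford torus. Brendle \cite{Brendle1} proved that this is so, and his theorem has since been extended in several directions. Andrews and Li \cite{Andrews-Li} showed that embedded tori of constant mean curvature are rotationally symmetric. Embeddedness was relaxed to an Alexandrov condition by Brendle \cite{Brendle2} and by Hauswirth, Kilian, and Schmidt \cite{HKS}. More recently, Zhao \cite{Zhao} gave a spinorial proof of Lawson's conjecture, and analogues were established for Lagrangian tori in $\mathbb{CP}^2$ \cite{Luo-Ma-Yin} and for free boundary annuli \cite{Parise-Zhu}.

The natural fully nonlinear version of the problem concerns surfaces whose principal curvatures $\lambda_1 \geq \lambda_2$ satisfy a Weingarten relation
\begin{equation}
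\label{weingarten}
\lambda_1+\lambda_2 = \psi(\lambda_1-\lambda_2).
\end{equation}
We call $\psi: \mathbb{R} \to \mathbb{R}$ \emph{elliptic} if it is smooth and even, and $|\psi'|<1$. To our knowledge, the most general result for this equation is due to Brendle \cite{Brendle3}. He proved that an embedded torus satisfying (\ref{weingarten}) is rotationally symmetric, provided that
\begin{equation}
\label{old.conditions}
0 \leq s \, \psi'(s) < \min\{\psi(s),s\} \quad \text{and} \quad 0 \leq s \, \psi''(s) \leq 1-\psi'(s)^2
\end{equation}
for $s>0$, and he noted that his argument extends to Alexandrov immersions.

Recall that $F: \Sigma \to S^3$ is an \emph{Alexandrov immersion} if $\Sigma$ is the boundary of a compact three-manifold $\Omega$ and $F$ extends to an immersion of $\Omega$. We compute curvatures with respect to the inward normal, so that the boundary of a small ball has positive curvature. An embedded torus is Alexandrov immersed for either choice of normal. As in \cite{Brendle3}, we say that $F$ is \emph{rotationally symmetric} if the Killing field of the rotations about some great circle is everywhere tangent to $F$. Our main result is the following:

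\begin{theorem}
\label{main.theorem}
Let $\psi \geq 0$ be elliptic, and assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $(4+s^2+\psi(s)^2) \, \psi'(s) \leq 2s \, \psi(s)$ for all $s>0$.
\item[(ii)] $\psi$ is convex, and $s \, \psi'(s) \leq \psi(s)$ for all $s>0$.
\end{itemize}
Then every embedded torus in $S^3$ which satisfies (\ref{weingarten}) is rotationally symmetric. The same is true for every Alexandrov immersed torus.
\end{theorem}

Condition (i) says that $\arctan \lambda_1+\arctan \lambda_2$ is a nonincreasing function of $\lambda_1-\lambda_2$. It involves neither $\psi''$ nor the sign of $\psi'$. It holds whenever $\psi \geq 0$ is nonincreasing on $[0,\infty)$. It also holds if $\psi$ is obtained from a positive constant by an even perturbation with given compact support and small $C^2$ norm. No nonconstant function of either type satisfies (\ref{old.conditions}).

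Condition (ii) follows from (\ref{old.conditions}), but places no upper bound on $\psi''$. For instance, it is satisfied by $\psi(s) = (1+(s/2)^{2n})^{1/(2n)}$, which violates (\ref{old.conditions}) for $n \geq 5$. Thus Theorem \ref{main.theorem} contains the theorem of \cite{Brendle3}. It also contains the rotational symmetry theorems of \cite{Andrews-Li} and \cite{Brendle2}, and the case $\psi=0$ yields Lawson's conjecture (see Section \ref{proof}).

One would like to dispense with the structure conditions altogether. For Alexandrov immersions, this is impossible:

\begin{theorem}
\label{example}
There exist an elliptic function $\psi>0$ and an Alexandrov immersed torus in $S^3$ which satisfies (\ref{weingarten}) and is not rotationally symmetric.
\end{theorem}

The torus in Theorem \ref{example} is not embedded. We have not been able to decide whether every \emph{embedded} elliptic Weingarten torus is rotationally symmetric. Since Theorem \ref{example} rules out a proof which uses only an arbitrary mean convex side of the surface, a new idea seems to be required.

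Our starting point is the two-point technique of Huisken \cite{Huisken}, Andrews \cite{Andrews}, and Brendle \cite{Brendle1}. Let $\mu(x)$ denote the boundary curvature of the largest ball in $\Omega$ which touches $\Sigma$ at $x$. As in \cite{Andrews-Li} and \cite{Brendle3}, the goal is to show that $\mu=\lambda_1$. If $\mu(x)>\lambda_1(x)$, the ball touches $\Sigma$ at a second point $y$. In a maximum principle argument, the linearized operator at $x$ is applied to the second fundamental form at $y$, and convexity is needed to give the result a sign (cf. \cite{ALM}, \cite{Brendle3}).

We now explain how to avoid this. In place of the maximum principle, we apply the divergence theorem to a vector field $X$ which is linear in $\nabla\mu$. Its coefficients depend on the Weingarten relation over the whole interval $[\lambda_1,\mu]$. They are chosen so that all derivatives of the second fundamental form cancel, and we obtain
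\[\dv X = E + (\text{nonnegative terms}).\]
The term $E$ compares the second fundamental forms at $x$ and $y$, and has no sign. However, the map $x \mapsto y$ is an involution which preserves a natural measure. We may therefore add the contributions of $x$ and $y$ before estimating them. In case (i), their sum is nonnegative by ellipticity alone (see Lemma \ref{exchange} and Proposition \ref{key.ingredient}).

Several ingredients come from earlier work. The semiconvexity of $\mu$, and its use in integral estimates, appear in Brendle's paper \cite{Brendle4} on mean curvature flow. Second variation formulas which involve the inverse of $\mu-h$, where $h$ is the shape operator, appear in \cite{Andrews-Langford} and \cite{Brendle4}. In case (i), our coefficients are built from the divergence-free tensor of Cheng and Yau \cite{Cheng-Yau}. The symmetrization over the two contact points and the choice of $X$ appear to be new.

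\section{The key technical ingredient}

\label{calc}

Throughout Sections \ref{calc}--\ref{proof}, $\psi \geq 0$ is elliptic, and $F: \Sigma \to S^3 \subset \mathbb{R}^4$ is an Alexandrov immersed torus satisfying (\ref{weingarten}). We equip $\Omega$ with the pull-back metric. We denote the inward unit normal by $\nu$, and the shape operator by $h = -d\nu$.

The function $s \mapsto \frac{1}{2}(\psi(s)+s)$ maps $(0,\infty)$ diffeomorphically onto $(t_0,\infty)$, where $t_0 = \frac{1}{2}\psi(0) \geq 0$. Hence there is a smooth function $f$ on $(t_0,\infty)$ such that
\begin{equation}
\label{def.f}
f \Big ( \frac{\psi(s)+s}{2} \Big ) = \frac{\psi(s)-s}{2}, \qquad f' \Big ( \frac{\psi(s)+s}{2} \Big ) = -\frac{1-\psi'(s)}{1+\psi'(s)} < 0.
\end{equation}
Note that $-t \leq f(t) < t$. The first lemma is known (see \cite{Lawson2}, \cite{Bryant}, \cite{Brendle3}); we recall the argument.

\begin{lemma}
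There are no umbilic points. Thus $\lambda_1>t_0$ and $\lambda_2=f(\lambda_1)$.
\end{lemma}

\textbf{Proof.}
Let $z$ be a conformal coordinate on $\Sigma = \mathbb{C}/\Lambda$, and let $q = \langle h \, \partial_z,\partial_z \rangle$. Since $\psi$ is even, $\psi(s)$ is a smooth function of $s^2$. Hence $|\nabla(\lambda_1+\lambda_2)| \leq C \, |q|$, and the Codazzi equations give $|\partial_{\bar{z}} q| \leq C \, |q|$. A torus is not totally umbilic, so $q$ does not vanish identically. By the similarity principle \cite{BJS}, its zeros are isolated and have positive index. The indices add up to zero, so there are no zeros. \\

We write $s=\lambda_1-\lambda_2>0$. Let $e_1,e_2$ be unit principal directions, and let $\partial_i$ denote differentiation along $e_i$. The vectors $e_i$ are defined up to sign, which will not matter. The Codazzi and Gauss equations read
\begin{equation}
\label{codazzi}
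\nabla_{e_2} e_1 = \gamma_1 e_2, \quad \nabla_{e_1} e_2 = \gamma_2 e_1, \quad \gamma_1 = \frac{\partial_1 \lambda_2}{s}, \quad \gamma_2 = -\frac{\partial_2 \lambda_1}{s},
\end{equation}
and
\begin{equation}
\label{gauss}
\dv \gamma = -(1+\lambda_1\lambda_2), \qquad \text{where } \gamma = \gamma_1 e_1+\gamma_2 e_2.
\end{equation}

For $x \in \Sigma$, let $r(x)$ be the largest number $t$ such that $\exp_x(t\nu)$ has distance $t$ from $\Sigma$. Let $B_x \subset \Omega$ be the closed ball of radius $r(x)$ about $\exp_x(r(x)\nu)$, and put
\[\mu = \cot r, \qquad \Sigma_+ = \{x \in \Sigma: \mu(x)>\lambda_1(x)\}.\]
We use the following standard facts about the cut locus of the boundary (see e.g. \cite{Li-Nirenberg}). The function $r$ is continuous and does not exceed the first focal distance; thus $\mu \geq \lambda_1>0$. If $x \in \Sigma_+$, then $B_x \cap \Sigma$ contains a point $y \neq x$. For any such point we have $B_y=B_x$, because the center is joined to $\Sigma$ by two minimizing geodesics.

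The map $F$ takes $B_x$ bijectively onto the cap $\{z \in S^3: \langle z,p(x) \rangle \geq \mu(x)\}$, where $p = \mu F+\nu$. In particular,
\begin{equation}
\label{same.ball}
\mu(y)=\mu(x) \quad \text{and} \quad p(y)=p(x) \qquad \text{for } y \in B_x \cap \Sigma.
\end{equation}
Given $x_0 \in \Sigma$, the immersion $F$ is injective on some compact neighborhood $N$ of $B_{x_0}$, and $B_x \subset N$ for all $x$ close to $x_0$. In local arguments, we identify $N$ with $F(N) \subset S^3$.

\begin{lemma}
\label{semiconvex}
For $x$ close to $x_0$, we have
\begin{equation}
\label{sup}
\mu(x) = \sup_{y \in \Sigma \cap N, \, y \neq x} k(x,y), \qquad \text{where } k(x,y) = \frac{\langle \nu(x),y \rangle}{1-\langle x,y \rangle}.
\end{equation}
Moreover, $\mu$ is semiconvex, and hence Lipschitz continuous.
\end{lemma}

\textbf{Proof.}
No point of $\Sigma \cap N$ lies in the interior of the cap $B_x$, so $k(x,y) \leq \mu(x)$. If $x \in \Sigma_+$, equality holds at a second contact point. Next, let $e$ be a unit tangent vector at $x$, and let $y = \exp_x^\Sigma(te)$. Both $\langle \nu(x),y \rangle$ and $1-\langle x,y \rangle$ are smooth multiples of $t^2$. It follows that $k(x,\exp_x^\Sigma(te))$ is smooth in $(x,e,t)$ for $|t|$ small, and
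\begin{equation}
\label{taylor}
k(x,\exp_x^\Sigma(te)) = \langle he,e \rangle + \frac{t}{3} \, \langle (\nabla_e h)e,e \rangle + O(t^2).
\end{equation}
This proves (\ref{sup}) when $\mu(x)=\lambda_1(x)$.

Fix a small $\delta>0$. Near $x_0$, the function $\mu$ is the supremum of two families of functions of $x$. The first consists of the functions $k(x,\exp_x^\Sigma(t \cos \alpha \, e_1 + t \sin \alpha \, e_2))$ with $\alpha \in \mathbb{R}$ and $0<t \leq \delta$. The second consists of the functions $k(x,y)$ with $y \in \Sigma \cap N$ and $d_\Sigma(x_0,y) \geq \frac{\delta}{2}$. Both families are bounded in $C^2$, so $\mu$ is semiconvex. \\

By Alexandrov's theorem (\cite{Villani}, Theorem 14.1), at almost every point the function $\mu$ has a second order Taylor expansion, and $\nabla \mu$ is differentiable relative to the set where it exists. The distributional Hessian of $\mu$ is the sum of this pointwise Hessian and a nonnegative singular measure. Let $G$ be the set of all points of $\Sigma_+$ at which $\mu$ is twice differentiable in this sense. Derivatives of nonsmooth quantities will always be understood pointwise.

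On $\Sigma_+$, the endomorphism $W = \mu I-h$ is positive definite, with eigenvalues $a_i=\mu-\lambda_i$. Wherever $\mu$ is differentiable, we put
\[\xi = W^{-1} \nabla \mu, \qquad m = \frac{1}{2} \, (1+\mu^2+|\xi|^2).\]

\begin{lemma}
\label{contact}
For $x \in G$, the set $B_x \cap \Sigma$ contains exactly one point $y=y(x)$ other than $x$, and $y \in \Sigma_+$. Let $R$ be the reflection of $\mathbb{R}^4$ which exchanges $x$ and $y$. Then $R$ maps $T_x\Sigma$ onto $T_y\Sigma$. Setting $\tilde{W} = R \, W(y) \, R$, we have $m^{-1} = 1-\langle x,y \rangle$,
\begin{equation}
\label{dy}
dy = R \, \tilde{W}^{-1} W,
\end{equation}
and
\begin{equation}
\label{dxi}
\nabla \xi = m \, (\tilde{W}^{-1} W - I) + I + \mu \, h + \xi \otimes \xi.
\end{equation}
\end{lemma}

\textbf{Proof.}
Let $x \in \Sigma_+$ be a point at which $\mu$ is differentiable. Let $y \neq x$ be a contact point, and put $\rho=1-\langle x,y \rangle$. By (\ref{sup}), the function
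\[x' \mapsto \mu(x') \, (1-\langle x',y \rangle) - \langle \nu(x'),y \rangle\]
is nonnegative near $x$, and it vanishes at $x$. Hence $\rho \, \nabla \mu = W y^\top$, where $\top$ denotes the projection onto $T_x\Sigma$. Thus $y^\top=\rho \, \xi$ and $\langle y,\nu(x) \rangle = \rho \, \mu$, which gives
\begin{equation}
\label{formula.y}
y = x + \rho \, (\xi-x+\mu \, \nu(x)).
\end{equation}
The condition $|y|=1$ yields $\rho=m^{-1}$. So $y$ is unique. By (\ref{formula.y}), the map $x \mapsto y$ is differentiable at each point of $G$, relative to its domain.

Now let $x \in G$. By (\ref{same.ball}), we have
\begin{equation}
\label{center}
p(x) = \mu(x) \, x+\nu(x) = \mu(x) \, y+\nu(y).
\end{equation}
Since $\langle p(x),x-y \rangle=0$, the reflection $R$ fixes $p(x)$. It therefore maps $\nu(x)$ to $\nu(y)$, and $T_x\Sigma$ onto $T_y\Sigma$. Explicitly,
\begin{equation}
\label{reflection}
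Rv = v+\langle v,\xi \rangle \, (x-y) \qquad \text{for } v \in T_x\Sigma.
\end{equation}
Differentiating (\ref{center}) in the direction $v$, and using $\partial_v \mu = \langle Wv,\xi \rangle$, we obtain
\[(\mu(x) I-h(y)) \, dy(v) = Wv + \langle Wv,\xi \rangle \, (x-y) = RWv.\]
The operator $\mu(x) I-h(y) = \mu(y)I-h(y)$ is nonnegative, and this identity shows that it is surjective. Hence $y \in \Sigma_+$, and (\ref{dy}) holds.

Finally, let $\tilde{v} = \tilde{W}^{-1}Wv$, so that $dy(v)=R\tilde{v}$. By (\ref{reflection}),
\[dy(v)^\top = \tilde{v} - \rho \, \langle \tilde{v},\xi \rangle \, \xi, \qquad \partial_v m = m^2 \, \partial_v \langle x,y \rangle = m \, \langle v+\tilde{v},\xi \rangle.\]
We differentiate the identity $\xi = m \, (y-x)+x-\mu \, \nu$ and take tangential parts. The result is
\[\nabla_v \xi = m \, (\tilde{v}-v) - \langle \tilde{v},\xi \rangle \, \xi + \langle v+\tilde{v},\xi \rangle \, \xi + v + \mu \, hv,\]
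which is (\ref{dxi}). \\

\begin{lemma}
\label{involution}
The set $G' = \{x \in G: y(x) \in G\}$ has full measure in $\Sigma_+$. The map $x \mapsto y(x)$ is an involution of $G'$ which preserves the measure $\det W \, dA$.
\end{lemma}

\textbf{Proof.}
The map $y$ is differentiable relative to $G$ at every point of $G$. Hence $G$ is a countable union of measurable sets on which $y$ is Lipschitz, and the area formula applies (\cite{Federer}, 3.1.8 and 3.2.5). By (\ref{dy}), the Jacobian of $y$ equals $\det W(x)/\det W(y)$. As this is positive, the preimage of the null set $\Sigma_+ \setminus G$ is a null set. This proves the first statement.

If $x \in G'$, then $B_{y(x)}=B_x$, so the uniqueness in Lemma \ref{contact} gives $y(y(x))=x$. The invariance of the measure follows from the formula for the Jacobian. \\

We next describe the coefficients of our vector field. They will be functions of two real variables $t_0<\lambda \leq \mu$. In this context, we write
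\[\lambda_1=\lambda, \quad \lambda_2=f(\lambda), \quad s=\lambda_1-\lambda_2, \quad a_i=\mu-\lambda_i.\]
Given smooth functions $\tau_1(\lambda,\mu) \geq 0$, $\tau_2(\lambda,\mu) \geq 0$, and $\zeta(\mu)$, we define, for $\lambda<\mu$,
\begin{align*}
&w_1 = \frac{\tau_1}{a_2}, \qquad w_2 = \frac{\tau_2}{a_1}, \qquad Q_i = \frac{\partial}{\partial \mu} (a_i \, \tau_i), \\
&P = \tau_1 \, (1+\mu\lambda_1) + \tau_2 \, (1+\mu\lambda_2) - \zeta \, (1+\lambda_1\lambda_2).
\end{align*}
We call $(\tau_1,\tau_2,\zeta)$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(A1)] $\tau_1=0$ and $\tau_2=\zeta$ when $\lambda=\mu$.
\item[(A2)] $s \, \frac{\partial \tau_1}{\partial \lambda} = f'(\lambda) \, (\tau_2-\tau_1-\zeta' a_1)$ and $s \, \frac{\partial \tau_2}{\partial \lambda} = \tau_2-\tau_1+\zeta' a_2$.
\item[(A3)] We have $w_1 \leq w_2$. Moreover, if a tilde denotes evaluation at $(\tilde{\lambda},\mu)$, then
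\[\sum_{i=1}^2 (w_i-\tilde{w}_i) \, \Big ( \frac{1}{\tilde{a}_i}-\frac{1}{a_i} \Big ) \geq 0 \qquad \text{for all } \lambda,\tilde{\lambda} \in (t_0,\mu).\]
\end{itemize}
For the rest of this section we fix an admissible triple, and evaluate it at $(\lambda_1(x),\mu(x))$. Let
\[X = \sum_{i=1}^2 \Big ( \frac{\tau_i}{a_i} \, \partial_i \mu + \zeta \, \gamma_i \Big ) \, e_i.\]
By (A1), the quotient $\tau_1/a_1$ extends smoothly to $\lambda=\mu$. So $X$ is defined almost everywhere on $\Sigma$.

\begin{proposition}
\label{divergence}
We have $\dv X=0$ almost everywhere on $\Sigma \setminus \Sigma_+$. At each point of $G$, we have
\[\dv X = E+P+\sum_{i=1}^2 Q_i \, \xi_i^2,\]
where $E = m \, \tr \big ( \tau \, (\tilde{W}^{-1}W-I) \big )$ and $\tau = \sum_{i=1}^2 \tau_i \, e_i \otimes e_i$.
\end{proposition}

\textbf{Proof.}
When $\lambda=\mu$, conditions (A1) and (A2) give $\tau_1/a_1 = -f'(\lambda) \, \zeta/s$ and $\tau_2/a_2=\zeta/s$. In view of (\ref{codazzi}), the vector field $X$ vanishes identically if we substitute the smooth function $\lambda_1$ for $\mu$. Now $\dv X$ depends only on the $2$-jet of $\mu$, and the $2$-jets of $\mu$ and $\lambda_1$ agree at almost every density point of $\{\mu=\lambda_1\}$. This proves the first statement.

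On $G$ we have $X=\tau \xi+\zeta \gamma$ and $\partial_i \mu=a_i \xi_i$. Let $\{i,j\}=\{1,2\}$. By (\ref{codazzi}),
\[(\dv \tau)(e_i) = \partial_i \tau_i + (\tau_i-\tau_j) \, \gamma_i.\]
Since $f'(\lambda_1) \, \partial_1 \lambda_1 = s\gamma_1$ and $\partial_2 \lambda_1=-s\gamma_2$, condition (A2) implies
\[\frac{\partial \tau_i}{\partial \lambda} \, \partial_i \lambda_1 = (\tau_j-\tau_i-\zeta' a_i) \, \gamma_i.\]
Consequently,
\[(\dv \tau)(\xi) = \sum_{i=1}^2 a_i \, \frac{\partial \tau_i}{\partial \mu} \, \xi_i^2 - \zeta' \sum_{i=1}^2 a_i \, \gamma_i \, \xi_i.\]
On the other hand, (\ref{gauss}) and (\ref{dxi}) give
\begin{align*}
\dv(\zeta \gamma) &= \zeta' \sum_{i=1}^2 a_i \, \gamma_i \, \xi_i - \zeta \, (1+\lambda_1\lambda_2), \\
\tr(\tau \, \nabla \xi) &= E + \sum_{i=1}^2 \tau_i \, (1+\mu\lambda_i) + \sum_{i=1}^2 \tau_i \, \xi_i^2.
\end{align*}
The sum of the last three identities is the asserted formula. \\

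\begin{lemma}
\label{exchange}
If $x \in G'$ and $y=y(x)$, then
\[\frac{E(x)}{\det W(x)} + \frac{E(y)}{\det W(y)} \geq 0.\]
\end{lemma}

\textbf{Proof.}
The endomorphism $V=\tau W/\det W$ has eigenvalues $w_1,w_2$, with eigenvectors $e_1,e_2$. Let $\tilde{V}=R \, V(y) \, R$. The numbers $\mu$ and $m$ and the reflection $R$ are the same at $x$ and at $y$. Hence the expression in the lemma equals
\[m \, \tr \big ( V \, (\tilde{W}^{-1}-W^{-1}) \big ) + m \, \tr \big ( \tilde{V} \, (W^{-1}-\tilde{W}^{-1}) \big ).\]
Let $\tilde{\lambda}=\lambda_1(y)$, and let $\phi$ be the angle between $e_1(x)$ and $R \, e_1(y)$. Then
\[\tr(V \tilde{W}^{-1}) = \sum_{i=1}^2 \frac{w_i}{\tilde{a}_i} + \sin^2 \phi \; (w_2-w_1) \, \Big ( \frac{1}{\tilde{a}_1}-\frac{1}{\tilde{a}_2} \Big ) \geq \sum_{i=1}^2 \frac{w_i}{\tilde{a}_i}.\]
Likewise, $\tr(\tilde{V}W^{-1}) \geq \sum_i \tilde{w}_i/a_i$. So the expression is bounded below by $m$ times the sum in (A3), which is nonnegative. \\

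\begin{proposition}
\label{key.ingredient}
Suppose that there is an admissible triple such that $P \geq 0$, $Q_1>0$, and $Q_2>0$ whenever $\lambda<\mu$. Then $\mu=\lambda_1$ everywhere on $\Sigma$.
\end{proposition}

\textbf{Proof.}
The tensor $\sum_i (\tau_i/a_i) \, e_i \otimes e_i$ is Lipschitz and nonnegative, and $\mu$ is semiconvex. Therefore the distributional divergence of $X$ is the sum of the integrable function $\dv X$ and a nonnegative singular measure. Its total mass is zero, so $\int_\Sigma \dv X \, dA \leq 0$.

Let $D=\dv X/\det W$ and $D_0 = (P+\sum_i Q_i \xi_i^2)/\det W \geq 0$. By Proposition \ref{divergence} and Lemma \ref{exchange}, we have $D+D \circ y \geq D_0+D_0 \circ y$ on $G'$. Using Lemma \ref{involution}, we conclude that
\begin{align*}
0 \geq \int_{G'} \dv X \, dA &= \frac{1}{2} \int_{G'} (D+D \circ y) \, \det W \, dA \\
&\geq \frac{1}{2} \int_{G'} (D_0+D_0 \circ y) \, \det W \, dA = \int_{G'} \Big ( P+\sum_{i=1}^2 Q_i \, \xi_i^2 \Big ) \, dA.
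\end{align*}
Hence $\xi=0$ almost everywhere on the open set $\Sigma_+$. Thus $\mu$ is locally constant there, and $\xi$ vanishes identically.

Suppose that $\Sigma_+$ contains a point $x$. At $x$ we have $2m=1+\mu^2$ and $I+\mu h = 2m I-\mu W$, so (\ref{dxi}) reduces to
\[m \, (\tilde{W}^{-1}+W^{-1}) = \mu I.\]
Since $\psi \geq 0$, both $W$ and $\tilde{W}$ have trace at most $2\mu$. Their inverses therefore have trace at least $2/\mu$. Taking traces gives $2\mu \geq 4m/\mu > 2\mu$, a contradiction. \\

\section{The choice of the coefficients}

\label{coefficients}

In this section, we construct a triple to which Proposition \ref{key.ingredient} applies. We first express the hypotheses of Theorem \ref{main.theorem} in terms of $f$, using (\ref{def.f}).

Condition (i) is equivalent to $|f'(t)| \, (1+t^2) \geq 1+f(t)^2$. Thus, in case (i), the function
\[\Theta(t) = \arctan t+\arctan f(t) \in [0,\pi)\]
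is nonincreasing. In case (ii), we have $\psi'(s) \geq 0$ for $s \geq 0$, and we find that
\begin{equation}
\label{case.ii}
f'' \geq 0, \qquad -1 \leq f'<0, \qquad t \, f'(t) \leq f(t).
\end{equation}
In particular, $f(t)/t$ is nonincreasing in case (ii).

We put $\kappa(t)=t-f(t)>0$, and
\[\theta(t) = \begin{cases} 0 & \text{in case (i),} \\ 1+f'(t) & \text{in case (ii).} \end{cases}\]
In both cases, $0 \leq \theta<1$ and $\theta' \geq 0$. Let $\zeta$ be a positive solution of $\zeta'=-\theta \zeta/\kappa$, and let $c=\zeta/\kappa$. When no argument is shown, the functions $\kappa,\theta,\zeta,c$ are evaluated at $\mu$. We write
\[b_1 = \lambda_2-f(\mu) = \kappa-a_2, \qquad b_2 = \lambda_1-f(\mu) = \kappa-a_1.\]
Note that $b_1,b_2>0$ when $\lambda<\mu$. With $d\sigma = |f'(t)| \, \kappa(t)^{-2} \, dt$, we define
\[I_1 = 2\int_\lambda^\mu (\mu-t) \, (t-\lambda_2) \, d\sigma, \qquad I_2 = 2\int_\lambda^\mu (\mu-t) \, (t-\lambda_1) \, d\sigma,\]
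and
\begin{equation}
\label{def.tau}
\tau_1 = c \, (b_1+\theta I_1), \qquad \tau_2 = c \, (b_2+\theta a_1+\theta I_2).
\end{equation}
In case (i), we may take $\zeta=1$, and then (\ref{def.tau}) is simply $\tau_i=b_i/\kappa$.

Clearly, $\tau_1,\tau_2 \geq 0$, and (A1) holds. We will also need the integrals
\[J_1(\lambda) = \int_\lambda^\mu \frac{(\mu-f(t))^2}{\kappa(t)^2} \, dt, \qquad J_2(\lambda) = \int_\lambda^\mu (\mu-t)^2 \, d\sigma.\]
Integrating the $t$-derivatives of $(\mu-t)(\mu-f(t))/\kappa(t)$ and $(\mu-t)(\lambda_2-f(t))/\kappa(t)$ over $[\lambda,\mu]$, we obtain
\begin{equation}
\label{identities}
J_1+J_2 = \frac{a_1a_2}{s}, \qquad I_1 = 2\int_\lambda^\mu \frac{(\mu-f(t)) \, (\lambda_2-f(t))}{\kappa(t)^2} \, dt.
\end{equation}

\begin{proposition}
\label{admissible}
The triple $(\tau_1,\tau_2,\zeta)$ is admissible.
\end{proposition}

\textbf{Proof.}
Let $L = 2\int_\lambda^\mu (\mu-t) \, d\sigma$. Then $I_1-I_2=sL$, so $\tau_2-\tau_1 = c \, (s+\theta a_1-\theta sL)$. Differentiating (\ref{def.tau}) gives
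\[\frac{\partial \tau_1}{\partial \lambda} = c \, f'(\lambda) \, \Big ( 1-\theta L+\frac{2\theta a_1}{s} \Big ), \qquad \frac{\partial \tau_2}{\partial \lambda} = c \, (1-\theta-\theta L).\]
Since $\zeta'=-\theta c$, this proves (A2).

Next, we have $a_2L-I_1 = a_1L-I_2 = 2J_2$. Together with (\ref{identities}), this yields
\begin{equation}
\label{dw}
\frac{\partial w_1}{\partial \lambda} = \frac{c \, f'(\lambda)}{a_2^2} \, (\kappa+2\theta J_1), \qquad \frac{\partial w_2}{\partial \lambda} = \frac{c}{a_1^2} \, (\kappa-2\theta J_2),
\end{equation}
and
\[w_2-w_1 = \frac{c \, s}{a_1a_2} \, \big ( \kappa+\theta \, (J_1-J_2) \big ).\]
In case (i) we have $\theta=0$. In case (ii), the inequality $|f'| \leq 1$ implies $J_2 \leq J_1$. Hence $w_1 \leq w_2$ in both cases.

To prove the second inequality in (A3), we may assume that $\lambda<\tilde{\lambda}$. On the interval $[\lambda,\tilde{\lambda}]$, consider the measures
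\[d\alpha = \frac{dt}{(\mu-t)^2}, \qquad d\beta = \frac{|f'(t)| \, dt}{(\mu-f(t))^2}.\]
Their masses are $|\alpha| = 1/\tilde{a}_1-1/a_1$ and $|\beta| = 1/a_2-1/\tilde{a}_2$. Integrating (\ref{dw}), we find
\[\sum_{i=1}^2 (w_i-\tilde{w}_i) \, \Big ( \frac{1}{\tilde{a}_i}-\frac{1}{a_i} \Big ) = 2c \, |\alpha| \, |\beta| \, \bigg ( \kappa + \frac{\theta}{|\beta|} \int J_1 \, d\beta - \frac{\theta}{|\alpha|} \int J_2 \, d\alpha \bigg ).\]
In case (i), this is positive. In case (ii), the function $J_1$ and the density of $\beta$ are decreasing, while the density of $\alpha$ is increasing. Two applications of Chebyshev's integral inequality give
\[\frac{1}{|\beta|} \int J_1 \, d\beta \geq \frac{1}{\tilde{\lambda}-\lambda} \int_\lambda^{\tilde{\lambda}} J_1 \, dt \geq \frac{1}{|\alpha|} \int J_1 \, d\alpha.\]
Since $J_1 \geq J_2$, the proof is complete. \\

\begin{proposition}
\label{gradient.terms}
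We have $Q_1>0$ and $Q_2>0$ whenever $\lambda<\mu$.
\end{proposition}

\textbf{Proof.}
In case (i), we have $a_i\tau_i = \zeta \, (a_i-a_1a_2/\kappa)$ with $\zeta$ constant. Hence
\[Q_1=Q_2 = \frac{\zeta}{\kappa^2} \, \big ( b_1b_2+|f'(\mu)| \, a_1a_2 \big )>0.\]

In case (ii), we have $c'=-2c/\kappa$ and $\frac{\partial b_i}{\partial \mu} = 1-\theta$. The terms involving $\theta'$ are nonnegative, and dropping them gives
\begin{align*}
\frac{Q_1}{c} &\geq \Big ( 1-\frac{2a_1}{\kappa} \Big ) \, (b_1+\theta I_1) + a_1 \, \Big ( 1-\theta+\theta \, \frac{\partial I_1}{\partial \mu} \Big ), \\
\frac{Q_2}{c} &\geq \Big ( 1-\frac{2a_2}{\kappa} \Big ) \, (b_2+\theta a_1+\theta I_2) + a_2 \, \Big ( 1+\theta \, \frac{\partial I_2}{\partial \mu} \Big ).
\end{align*}
For $a,b \in [0,\kappa]$, we have
\[\Big ( 1-\frac{2a}{\kappa} \Big ) \, b+a = \frac{a(\kappa-b)+b(\kappa-a)}{\kappa} \geq 0.\]
We apply this under the integral sign. For $I_1$ we use the formula in (\ref{identities}), with $a=a_1$ and $b=\mu-f(t)$. For $I_2$ we use the definition, with $a=a_2$ and $b=\mu-t$. Taking into account the boundary term in $\frac{\partial I_1}{\partial \mu}$, we obtain
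\[\Big ( 1-\frac{2a_1}{\kappa} \Big ) \, I_1+a_1 \, \frac{\partial I_1}{\partial \mu} \geq \frac{2a_1b_1}{\kappa}, \qquad \Big ( 1-\frac{2a_2}{\kappa} \Big ) \, I_2+a_2 \, \frac{\partial I_2}{\partial \mu} \geq 0.\]
Since $\kappa=a_1+b_2=a_2+b_1$, the remaining terms simplify to
\[\frac{Q_i}{c} \geq \frac{b_1b_2+(1-\theta) \, a_1a_2+\theta \, a_1b_1}{\kappa}>0\]
for $i=1,2$. \\

\begin{proposition}
\label{zero.order.term}
We have $P \geq 0$.
\end{proposition}

\textbf{Proof.}
By (\ref{def.tau}),
\[\frac{P}{c} = P_0+\theta \, a_1 \, (1+\mu\lambda_2)+\theta \, \big ( I_1 \, (1+\mu\lambda_1)+I_2 \, (1+\mu\lambda_2) \big ),\]
where
\begin{align*}
P_0 &= (\lambda_1+\lambda_2) \, (1-\mu f(\mu)) - (\mu+f(\mu)) \, (1-\lambda_1\lambda_2) \\
&= b_1 \, (1+\mu\lambda_1) - a_1 \, (1+f(\mu) \, \lambda_2).
\end{align*}
The first expression for $P_0$ is a positive multiple of $\sin(\Theta(\lambda)-\Theta(\mu))$. In case (i), we have $\theta=0$ and $0 \leq \Theta(\mu) \leq \Theta(\lambda)<\pi$, so $P \geq 0$.

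We now turn to case (ii). Since $I_1 \geq I_2 \geq 0$ and $\lambda_1+\lambda_2 \geq 0$, the terms involving $I_1$ and $I_2$ have a nonnegative sum. The convexity of $f$ gives $b_1 \geq (1-\theta) \, a_1$. Using the second expression for $P_0$, we deduce that
\[\frac{P}{c} \geq a_1 \, \big ( (1-\theta) \, \mu \, s+\kappa \, \lambda_2 \big ).\]
By (\ref{case.ii}), we have $(1-\theta) \, \mu = -\mu f'(\mu) \geq -f(\mu)$. Therefore
\[\frac{P}{c} \geq a_1 \, \big ( \mu \, f(\lambda)-\lambda \, f(\mu) \big ) \geq 0,\]
because $f(t)/t$ is nonincreasing.

\section{Proof of Theorem \ref{main.theorem}}

\label{proof}

Propositions \ref{admissible}, \ref{gradient.terms}, and \ref{zero.order.term} allow us to apply Proposition \ref{key.ingredient}. Thus $\mu=\lambda_1$ on $\Sigma$. The remaining step is a variant of the arguments in \cite{Andrews-Li} and \cite{Brendle3}.

We take $e=e_1$ in (\ref{taylor}). By (\ref{sup}), the left hand side is at most $\lambda_1(x)$ for both signs of $t$. Hence $\partial_1 \lambda_1=0$. It follows that $\partial_1 \lambda_2=0$ and $\gamma_1=0$. By (\ref{codazzi}), we have $[e_1,e_2]=\gamma_2 e_1$. This implies $\partial_1 \partial_2 \lambda_1=0$, and so $\partial_1 \gamma_2=0$.

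We now view $e_1$ as a function with values in $\mathbb{R}^4$, and put
\[n = \partial_1 e_1 = -F+\lambda_1 \, \nu-\gamma_2 \, e_2.\]
Then $n$ is nonzero and orthogonal to $e_1$. Moreover,
\[\partial_2 e_1=0, \qquad \partial_1 n=-|n|^2 \, e_1, \qquad \partial_2 n = \partial_1 \partial_2 e_1-\gamma_2 \, \partial_1 e_1 = -\gamma_2 \, n.\]
Consequently, the plane $\Pi \subset \mathbb{R}^4$ spanned by $e_1$ and $n$ is the same at all points of $\Sigma$. The orthogonal projection of $F$ to $\Pi$ equals $-n/|n|^2$. Hence the Killing field which rotates $\Pi$ and fixes $\Pi^\perp$ equals $\pm e_1/|n|$ along $F$. In particular, it is tangent to $F$. This completes the proof of Theorem \ref{main.theorem}. \\

If $\psi=0$ and $F$ is an embedding, the argument applies on both sides of the surface. It gives $\partial_1 \lambda_1=\partial_2 \lambda_2=0$, so the principal curvatures are constant and the torus is flat. By a theorem of Lawson \cite{Lawson1}, it is then the Clifford torus. This recovers the main theorem of \cite{Brendle1}.

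\section{Proof of Theorem \ref{example}}

We perturb a double cover of a product torus. Let $\Sigma = \mathbb{R}/2\pi\mathbb{Z} \times \mathbb{R}/4\pi\mathbb{Z}$, with coordinates $(u,v)$. For small $\varepsilon>0$, we define $F: \Sigma \to S^3 \subset \mathbb{C}^2$ by
\[F(u,v) = (\sin r \; e^{iu},\cos r \; e^{iv}), \qquad r = \frac{\pi}{6}+\varepsilon \cos t, \qquad t=2u+\frac{v}{2}.\]
The map $(z,v) \mapsto (z,\sqrt{1-|z|^2} \, e^{iv})$ extends $F$ to an immersion of the solid torus
\[\Omega = \{(z,v) \in \mathbb{C} \times \mathbb{R}/4\pi\mathbb{Z}: |z| \leq \sin r(\arg z,v)\}.\]
So $F$ is an Alexandrov immersion.

The translations of $(u,v)$ which preserve $t$, and the map $(u,v) \mapsto (-u,-v)$, are induced by isometries of $S^3$. Hence $\lambda_1$ and $\lambda_2$ are smooth, even, $2\pi$-periodic functions of $t$, and they depend smoothly on $\varepsilon$. They can therefore be written as smooth functions of $\varepsilon$ and $\omega=\cos t \in [-1,1]$.

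For $\varepsilon=0$, the principal directions are $\partial_u$ and $\partial_v$, and the principal curvatures are $\sqrt{3}$ and $-1/\sqrt{3}$. Under an outward normal variation with speed $\varphi$, the shape operator changes by $-\nabla^2 \varphi-(h^2+I) \, \varphi$. So the first variations of $\lambda_1$ and $\lambda_2$ are $-4 \, (\varphi_{uu}+\varphi)$ and $-\frac{4}{3} \, (\varphi_{vv}+\varphi)$. Taking $\varphi=\cos t$, we obtain
\[\lambda_1 = \sqrt{3}+12 \, \varepsilon \omega+O(\varepsilon^2), \qquad \lambda_2 = -\frac{1}{\sqrt{3}}-\varepsilon \omega+O(\varepsilon^2),\]
where the error terms are $O(\varepsilon^2)$ in $C^1([-1,1])$.

It follows that $\lambda_1+\lambda_2=\psi(\lambda_1-\lambda_2)$ for a smooth function $\psi$ defined on a short interval around $4/\sqrt{3}$. On this interval, $\psi=2/\sqrt{3}+O(\varepsilon)$ and $\psi'=\frac{11}{13}+O(\varepsilon)$. We may extend $\psi$ to a positive elliptic function on $\mathbb{R}$.

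On a rotationally symmetric surface, the orbits are lines of curvature along which $\lambda_1$ is constant. Thus $\nabla \lambda_1$ is a principal direction wherever it is nonzero, away from the axis. In our example, $\nabla \lambda_1$ is a nonzero multiple of $\nabla t$ wherever $\sin t \neq 0$. For small $\varepsilon$, the direction of $\nabla t$ stays away from the principal directions, since these are close to $\partial_u$ and $\partial_v$. Hence $F$ is not rotationally symmetric, and Theorem \ref{example} is proved.

\end{document}
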